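\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\begin{document}

\title{Giant Weak-Field Hall Coefficient of a 2D Electron Gas Caused by Memory of Retroreflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical memory is known to change the Hall coefficient $R$ of a two-dimensional electron gas with rare hard disks by about $6\%$ in fields $\omega_c\tau\lesssim a/l$, where $a$ is the disk radius and $l\gg a$ the mean free path. We show that the change is larger by a factor of order $l/a$ if some collisions are retroreflections, as at right-angled corners. The Hall angle then stays finite as $a/l\to0$. We derive a formula for an arbitrary backscattering law and smooth convex antidots of any shape. For a small ratio $p$ of retroreflections to antidot collisions it gives $0<\delta R/R_0\le2\pi p\,l/a$, where $R_0$ is the Drude value, and the bound is sharp. For arbitrary $p$ we find the weak-field plateau of $R$ exactly, and show that in stronger fields the Hall resistivity falls as $B^{-1/2}$ up to $\omega_c\tau\sim(a/l)^{1/3}$. For disks alone we obtain the weak-field correction in closed form.
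\end{abstract}
\maketitle

In the Drude--Boltzmann theory of a degenerate two-dimensional (2D) electron gas,
\begin{equation}
\rho_{xx}=\frac{m}{e^2n\tau_{\rm tr}},\qquad \rho_{xy}=-R_0B,\qquad R_0=\frac1{enc},
\label{drude}
\end{equation}
where $n$ is the electron concentration and $\tau_{\rm tr}$ the transport time. Disorder does not enter the Hall coefficient, which is why a weak-field Hall measurement is normally trusted to give $n$.

Equation \eqref{drude} treats successive collisions as independent. Among static obstacles this fails even classically, because an electron can revisit a region that it has already explored. Such memory produces nonanalytic density corrections \cite{vlw}, circling orbits \cite{circ} and, when obstacles form right-angled corners, long retracing trajectories \cite{hc}. Dmitriev, Dyakonov and Jullien \cite{ddj} noticed that a backscattered electron returns through a corridor known to be empty, and that a very weak field spoils this return. The resulting magnetoresistance was calculated in Ref.~\cite{cdk}.

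The closest earlier result is that of Dmitriev and Kachorovskii \cite{dk}. For hard disks of radius $a$ and mean free path $l=v_F\tau\gg a$ they found
\begin{equation}
\frac R{R_0}=1+g(z),\quad z=\frac{\omega_c\tau}{\beta_0}=\frac{l^2}{aR_c},\quad \beta_0=\frac al,
\label{old}
\end{equation}
where $R_c=v_F/\omega_c$ is the cyclotron radius, $g(0)\approx0.064$, and $g\propto z^{-3/2}$ at large $z$. The accompanying change of the Hall angle is only of order $\beta_0$. Other studies concern simulations and measurements at higher obstacle densities \cite{dense} and hydrodynamic flow past rare obstacles \cite{gp}. Arrays of retroreflecting antidots have also been fabricated \cite{cross}. We know of no earlier result in which the relative correction to $R$ in such an array grows as $\beta_0\to0$.

Here we show that retroreflection gives $R/R_0\sim1/\beta_0$, and widens the field range of the anomaly from $\omega_c\tau\sim\beta_0$ to $\omega_c\tau\sim\beta_0^{1/3}$. The main results are Eqs.~\eqref{H}, \eqref{bound}, \eqref{plateau} and \eqref{tail}. They are asymptotic in the sense usual in kinetic theory: the dilute limit precedes the dc limit, and discarded trajectories are estimated by their phase-space volume.

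We consider classical electrons at $\omega_c\tau\ll1$ among two kinds of hard obstacles, with independent random positions and orientations. The first kind, antidots, are smooth bodies of positive curvature, with concentration $n_0$ and mean width $2a$, so that $l=1/2an_0$. After averaging over orientations, the angle of incidence $\eta$ is distributed as $\cos\eta\,d\eta$ for any such shape. The cross-section is therefore that of a disk, $\sigma(\theta)=(a/2)|\sin(\theta/2)|$, with $\langle\cos\theta\rangle=-1/3$.

The second kind, reflectors, have size $d\lesssim a$ and concentration $n_1$. They reverse the velocity exactly at a rate $\nu$ per unit path, and scatter through other angles at a rate $\mu$. We put $p=\nu l$. Our example is a thin cross with four arms of length $d$. Let a ray make an angle $\chi\in(0,\pi/4)$ with the nearest arm, and let $b$ be its impact parameter. For $|b|<d\sin\chi$ the ray is reflected twice and returns on the opposite side of the center. For $d\sin\chi<|b|<d\cos\chi$ it undergoes one mirror reflection through $\pi\pm2\chi$, with a sign fixed by the orientation of the cross. Averaging over $\chi$ gives
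\begin{equation}
\nu=\frac{8n_1d}{\pi}\Big(1-\frac1{\sqrt2}\Big),\qquad \mu=\sqrt2\,\nu .
\label{rates}
\end{equation}
The lateral shift $y_0=-2b$ in a retroreflection has a probability density $w(y_0)$ that is even and nonincreasing in $|y_0|$. A perfect retroreflector, such as an Eaton lens, has the same property and $\mu=0$.

The mechanism is simple. An electron leaves an antidot, is reversed at a distance $r$, and comes back. The field displaces it sideways by $r^2/R_c$, always to the same side. For $r\sim l$ and $z\sim1$ this displacement is of order $a$. The curved wall then converts it into a deflection of order unity and of definite sign, although the Lorentz force itself has turned the velocity only by $\beta_0$. A disk backscatters accurately enough with probability $\sim\beta_0$, whereas a corner does so with probability $\sim1$.

To make this quantitative, let $\psi(s)$ be the direction of motion after a path $s$, with free electrons turning counterclockwise. The Kubo formula reads
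\begin{equation}
\Lambda=\int_0^\infty\! ds\,\big\langle e^{i[\psi(s)-\psi(0)]}\big\rangle,\quad
\frac R{R_0}=-R_c\,{\rm Im}\frac1\Lambda ,
\label{kubo}
\end{equation}
and $\rho_{xx}=(mv_F/e^2n)\,{\rm Re}\,\Lambda^{-1}$. Thus $\Lambda$ is the mean displacement, written as a complex number, of an electron launched along the real axis.

Label a backscattering event by the small angle $\phi$ and the offset $y_0$ between the outgoing ray and the reversed incoming ray. Let $d\nu(\phi,y_0)$ be the number of such events per unit path. To first order in $d\nu$ we need trajectories with one event. Cut such a trajectory at the event and follow its incoming part backwards. The two branches start in the same direction and bend oppositely, so the outgoing one lies to the left of the other by
\begin{equation}
y(s)=y_0+\phi s+s^2/R_c .
\label{y}
\end{equation}
Let $X_\pm$ be the total displacements along the two branches. Pairs of points on opposite sides of the event contribute $-d\nu\langle X_+X_-^*\rangle$ to $\Lambda$. Boltzmann theory factorizes this average, which only changes ${\rm Re}\,\Lambda^{-1}$. The memory correction is therefore $\delta\Lambda^{-1}=\Lambda^{-2}\int d\nu\,C(0)$. Here $C(r)$ denotes the covariance of $X_+$ and $X_-^*$, given that neither branch has collided before the distance $r$.

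A collision with deflection $\theta(b)$ changes the expected value of $X_+$ by $-\Lambda f(b)$, where $f=1-e^{i\theta}$ and $f=0$ for a miss. Likewise it changes that of $X_-^*$ by $-\Lambda f^*(b)$. Once either branch has collided, the two part at a finite angle and are independent \cite{ring}. Conditioning on the antidots in a slice $dr$ gives
\begin{align}
C(r)&=(1-n_0U\,dr)\,C(r+dr)+\Lambda^2n_0K\,dr,\nonumber\\
K(y)&=\Big\langle\int db\,f(b+y)f^*(b)\Big\rangle,\label{K}\\
U(y)&=\big\langle W+\min(|y|,W)\big\rangle .\nonumber
\end{align}
Here $y=y(r)$, $W$ is the width of an antidot, and the brackets average over its orientation. The function $U$ is the cross-section for hitting at least one branch. Solving for $C(0)$ and writing $Q=-{\rm Im}\,K$, we obtain
\begin{align}
\frac{\delta R}{R_0}&=R_cn_0\int d\nu\int_0^\infty dr\,P(r)\,Q\big(y(r)\big),\label{main}\\
P(r)&=\exp\Big[-n_0\int_0^rU\big(y(s)\big)ds\Big]\le e^{-r/l}.\nonumber
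\end{align}
The factor $P$ is the corridor probability of Ref.~\cite{ddj}. For disks, the product $ff^*$ is the sum of the four real and virtual pairings of Ref.~\cite{cdk}.

Across a convex antidot $\theta(b)$ decreases monotonically from $2\pi$ to $0$. With $\theta_1=\theta(b+y)$ and $\theta_2=\theta(b)$,
\begin{align*}
Q(y)&=4\Big\langle\int db\,\sin\frac{\theta_1}2\sin\frac{\theta_2}2\sin\frac{\theta_2-\theta_1}2\Big\rangle,\\
Q'(y)&=\Big\langle\int db\,|\theta_1'|\,[\cos(\theta_1-\theta_2)-\cos\theta_1]\Big\rangle .
\end{align*}
Hence $Q$ is odd, and
\begin{equation}
Q(y)\ge0\ \ \text{for}\ y>0,\qquad Q'(y)\le Q'(0)=2\pi .
\label{Q}
\end{equation}
The slope $2\pi$ is the total variation of $\theta$. It reflects the topological degree of the scattering map \cite{knauf} and does not depend on the shape. For disks $Q=2a\,k(u)$ with $u=y/2a$, where \cite{calc}
\begin{equation}
k(u)=\frac{128}3\int_u^1[\xi(1-\xi)]^{3/2}(1+2u-2\xi)\,d\xi
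\label{k}
\end{equation}
for $0\le u\le1$, and $k=0$ for $u>1$.

Consider first backscattering by the antidots themselves. Then $y_0=0$ and $d\nu=n_0\sigma(\pi)d\phi=d\phi/4l$. Using $y=y(r)$ as the integration variable, we have $y(s)=ys/r-s(r-s)/R_c$ and
\begin{equation}
g(z)=\frac{R_cn_0}{4l}\int_0^\infty\frac{dr}r\int dy\,P\,Q(y).
\label{g}
\end{equation}
For disks, the substitution $b+y=-a\cos\alpha$, $b=a\cos\gamma$ turns this into Eq.~(4) of Ref.~\cite{dk}. Replacing a positive $y$ by $-y$ increases $|y(s)|$ and so decreases $P$. By Eq.~\eqref{Q}, $g(z)>0$ for every $z$ and every convex shape. For disks at small $z$, with $T=r/l$,
\[
P\simeq e^{-T(1+|u|/2)}\big(1+zT^3\,{\rm sgn}\,u/12\big).
\]
This gives \cite{calc}
\begin{equation}
g(0)=\frac16\int_0^1\!\frac{k(u)\,du}{(1+u/2)^3}=\frac{2\pi}9\big(1411-576\sqrt6\big),
\label{g0}
\end{equation}
or $0.0656$, close to the numerical value of Ref.~\cite{dk}. Since Eq.~\eqref{g} depends only on $z$ and the shape, smooth convex antidots alone never give more than a correction of order unity.

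Now add reflectors with $p\ll1$. For them $\phi=0$ and $d\nu=\nu w(y_0)dy_0$, so Eq.~\eqref{main} yields
\begin{align}
\frac R{R_0}&=1+g(z)+\frac p{\beta_0}\,\frac{H(z)}z,\label{H}\\
H(z)&=n_0\int dy_0\,w(y_0)\int_0^\infty dr\,P(r)\,Q\Big(y_0+\frac{r^2}{R_c}\Big).\nonumber
\end{align}
The function $H$ depends on $z$, $d/a$ and the shapes, but not on $\beta_0$. Because ${\rm Re}\,\Lambda^{-1}\simeq4/3l$, the Hall angle tends to the finite value $\frac34pH(z)$ as $\beta_0\to0$.

The new term is positive. To see this, fix $r$ and $y=y(r)$, so that $y(s)=y-(r^2-s^2)/R_c$. Replacing a positive $y$ by $-y$ increases $|y(s)|$ for all $0\le s<r$. This lowers both $w(y_0)$ and $P$, so the region where $Q>0$ has the greater weight.

For an upper bound, pair the shifts $\pm y_0$ with $y_0>0$, and put $\delta=r^2/R_c$. Their corridor factors obey $P_+\le P_-\le e^{-r/l}$, and the pair contributes
\[
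P_+Q(\delta+y_0)+P_-Q(\delta-y_0).
\]
If $\delta\ge y_0$, we use $Q(y)\le2\pi y$ in both terms. If $\delta<y_0$, the second term is not positive, so the sum is at most $P_+[Q(y_0+\delta)-Q(y_0-\delta)]$. In both cases Eq.~\eqref{Q} bounds the sum by $4\pi\delta e^{-r/l}$. Integrating over $r$, we find
\begin{equation}
0<\frac p{\beta_0}\frac{H(z)}z\le4\pi n_0\nu l^3=2\pi p\,\frac la .
\label{bound}
\end{equation}
The upper value is reached for $d\ll a$ and $z\ll1$, whatever the shape of the antidots, since then $P\to e^{-r/l}$ and $Q\to2\pi y$. For disks with $d\ll a$ the whole curve is
\begin{equation}
H(z)=\int_0^\infty dT\,e^{-T-zT^3/6}\,k(zT^2/2).
\label{Hdisk}
\end{equation}

The corners need not be separate objects. A symmetric right-angled notch with sides $d\ll a$, cut into each disk, retroreflects like one quadrant of a cross. It gives $p=(1-1/\sqrt2)\,d/\pi a$ and changes $P$ and $Q/a$ only by $O(d/a)$. To first order in $d/a$ at fixed $z$, Eqs.~\eqref{H} and \eqref{Hdisk} therefore describe this array too. An arbitrarily small notch thus outweighs the correction \eqref{old} as $\beta_0\to0$.

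We now drop the condition $p\ll1$. In the window
\begin{equation}
\beta_0,\ d/a\ll z\ll1
\label{window}
\end{equation}
all repeated retroreflections can be summed at fixed $\nu l$ and $\mu l$. Two passages along the same line are separated sideways by a distance of order $za$, which has three consequences.
(i) Since $za\gg d$, the electron samples new reflectors on every passage. They act as Poisson events of rates $\nu$ and $\mu$.
(ii) Since $za\ll a$, the two antidots that bound the line are remembered perfectly.
(iii) An electron that returns to an antidot leaves it along a line inclined to the earlier ones by an angle of at least order $z$. Since $zl\gg a$, the antidots on that line are new.

Consider an excursion that starts from an antidot at $x=0$. The next antidot is at $x=L$, and an overbar will denote the average with weight $e^{-L/l}dL/l$. The excursion is a telegraph process \cite{kac}, which ends by a return to $0$, an arrival at $L$, or a scattering event of rate $\mu$. The mean numbers $j_\pm(x)$ of passages to the right and to the left obey
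\[
\pm j_\pm'=-(\nu+\mu)j_\pm+\nu j_\mp,\quad j_+(0)=1,\quad j_-(L)=0 .
\]
With $\kappa^2=\mu(\mu+2\nu)$, the solution is
\begin{align}
j_+&=\frac{F(L-x)}{F(L)},\qquad j_-=\frac{\nu\sinh\kappa(L-x)}{\kappa F(L)},\label{j}\\
F(x)&=\cosh\kappa x+\frac{\nu+\mu}\kappa\sinh\kappa x .\nonumber
\end{align}
The return probability $q$, the arrival probability $t$ and the mean displacement $h$ are
\begin{align}
q&=\overline{j_-(0)},\qquad t=\overline{j_+(L)},\nonumber\\
h&=\overline{\int_0^L(j_+-j_-)\,dx}=\frac{1+q-t}{2\nu+\mu}.
\label{qth}
\end{align}
The backward equations are the same as those for $j_\pm$, with the two directions exchanged. Hence an electron at $x$ moving to the right (left) returns to $0$ with probability $j_-(x)$ ($j_+(x)$).

The field tilts the line of motion by $s/R_c$, so the displacement to the left obeys $dy=s\,dx/R_c$. For a returning excursion, integration by parts gives $y=-S/R_c$ with $S=\int x\,ds$. The mean of $S$, with nonreturning excursions counted as zero, is
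\begin{equation}
\mathcal A=2\,\overline{\int_0^Lx\,j_+j_-\,dx}.
\label{A}
\end{equation}

Let the electron reach a new antidot moving along the real axis. Let $\psi_i$ be its outgoing direction after $i$ returns, with $\psi_0=\theta$ and $\psi_{-1}=\pi$. The law of reflection says that $\psi_i+\psi_{i-1}$ is twice the angle of the normal at the point of impact. The shift $y_i$ acquired in the $i$th return turns this normal by $|\theta'|y_i/2$. Therefore, to first order,
\[
\psi_i-\psi_{i-2}=|\theta'|\,y_i .
\]
The first impact parameter is uniformly distributed, so for any shape
\[
\langle e^{i\theta}\rangle=-\tfrac13,\qquad \langle|\theta'|\rangle=\pi/a,\qquad \langle|\theta'|e^{i\theta}\rangle=0 .
\]
By (iii), successive excursions are independent. Weighted with the probability of the preceding returns, the outgoing direction thus averages to $-q^{2k}/3$ after $2k$ returns. After $2k+1$ returns it averages to $-q^{2k+1}+{\rm i}(k+1)q^{2k}\pi\mathcal A/aR_c$. The sum of these terms is
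\begin{equation}
\Gamma=-\frac{q+1/3}{1-q^2}+\frac{{\rm i}\pi\mathcal A}{aR_c(1-q^2)^2}.
\label{Gamma}
\end{equation}

Let $V$ be the mean displacement that follows the arrival at a new antidot, and let $c_1$ be the mean cosine for the events of rate $\mu$. Then
\begin{align}
V&=\Gamma\,[\,h(1+\mu c_1\Lambda)+tV\,],\nonumber\\
\Lambda&=h_0(1+\mu c_1\Lambda)+(h/l)\,V .
\label{renewal}
\end{align}
The square bracket adds the displacement in one excursion, the motion after an event of rate $\mu$, and the motion after an arrival at $L$. Returns are already counted in $\Gamma$.

The second line describes a start at a random point, which has weight $e^{-L/l}dx\,dL/l^2$. The electron reaches $0$ with probability $j_-(x)$ and, by symmetry, reaches $L$ with probability $j_+(L-x)$. Its mean direction on reaching an antidot is therefore $h/l$. Until then the mean direction decays at the rate $2\nu+\mu$, so the mean displacement on the first line of motion is $h_0=(1-h/l)/(2\nu+\mu)$.

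Solving Eq.~\eqref{renewal}, we get
\[
\frac1\Lambda+\mu c_1=\Big[h_0+\frac{h^2}l\,\frac{\Gamma}{1-t\Gamma}\Big]^{-1}.
\]
Expansion to first order in ${\rm Im}\,\Gamma$ gives the plateau value
\begin{align}
\frac R{R_0}&=2\pi n_0\,\mathcal A\,\Big[\frac{h}{Nh_0-(q+1/3)h^2/l}\Big]^2,\label{plateau}\\
N&=1-q^2+t\,(q+1/3).\nonumber
\end{align}
It equals $l/a$ times a function of $\nu l$ and $\mu l$, and is the same for all smooth convex antidots. The direct action of the Lorentz force, omitted here, is smaller by a factor $\beta_0$. We have also omitted grazing collisions, in which the shift decides whether an antidot is hit. They have probability $O(z)$ and deflection $O(\sqrt z)$, and give a relative correction $O(\sqrt z)$.

For $\mu=0$, Eq.~\eqref{j} becomes $j_-=\nu(L-x)/(1+\nu L)$ and $j_+=j_-+1/(1+\nu L)$. In terms of the exponential integral $E_1$,
\begin{align*}
t&=1-q=p^{-1}e^{1/p}E_1(1/p),\qquad h=lq/p,\\
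\mathcal A&=\frac{l^2}6\Big[2-\frac{2q-1+q/p}{p^2}\Big].
\end{align*}
At small $p$ we have $\mathcal A\simeq2pl^2$, and the bracket in Eq.~\eqref{plateau} tends to $1$. This reproduces the value $2\pi pl/a$ of Eq.~\eqref{bound} by an independent route. At $p=1$, where $t=0.5963$, we obtain $R/R_0\approx2.25\,l/a$.

Stronger fields, $1\ll z\ll1/\beta_0$, can also be treated for arbitrary $p$. The two branches now separate by more than $a$ within a distance $\sqrt{aR_c}=l/\sqrt z$. Another obstacle lies within this distance with probability $O(z^{-1/2})$, so the leading correction to $\Lambda^{-1}$ comes from isolated pairs of obstacles.

A pair of crosses contributes nothing to ${\rm Im}\,\Lambda^{-1}$ at this order. Indeed, reflect each cross in a line through its center parallel to the axis of the pair. This preserves the retroreflecting and mirror windows, and hence the whole sequence of bounces, but reverses the total deflection. For perfect retroreflectors the deflection is $0$ or $\pi$, and the same conclusion holds. A pair of antidots gives $g(z)$. A mixed pair allows only one retroreflection and is described by Eq.~\eqref{main} with $P=1$. Thus, for any $p\gg\beta_0$,
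\begin{equation}
\frac R{R_0}=1+\frac{C_0\,p}{\beta_0z^{3/2}},\qquad C_0=\lim_{z\to\infty}\sqrt z\,H(z),
\label{tail}
\end{equation}
with a relative error $O(z^{-1/2})$ in the second term. The positivity argument used for Eq.~\eqref{bound} also applies with $P=1$, so $C_0>0$. For disks with $d\ll a$ \cite{calc},
\[
C_0=\int_0^1\frac{k(u)\,du}{\sqrt{2u}}=\frac{4096}{3465\sqrt2}\approx0.836 .
\]
Since $\rho_{xy}\propto\beta_0z+C_0pz^{-1/2}$, the Hall resistivity decreases with $B$ over a wide interval. It reaches a minimum at
\begin{equation}
\omega_c\tau=\beta_0^{1/3}(C_0p/2)^{2/3},
\label{min}
\end{equation}
where $R=3R_0$, and only then approaches the Drude line.

So far the corners were ideal. Suppose that the returned rays are spread over angles $\phi$ with a smooth probability density $\Phi(\phi)$ of width $\Delta$. The results above hold for $\Delta\ll\beta_0$. For $\beta_0\ll\Delta\ll1$, $z\lesssim1$, $p\ll1$ and $d\ll a$, the reflectors simply add $\nu\Phi(0)d\phi$ to the measure $d\phi/4l$ in Eq.~\eqref{main}. Hence
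\[
\delta R/R_0=[1+4p\Phi(0)]\,g(z),
\]
and the enhancement survives with $p/\Delta$ in place of $p/\beta_0$. Diffraction, which we have not treated, should limit $\Delta$ from below to about $\lambda_F/d$, where $\lambda_F$ is the Fermi wavelength.

In summary, retroreflection raises the memory correction to the Hall coefficient from a few percent to order $l/a$, and makes $\rho_{xy}(B)$ nonmonotonic. For $p\ll1$ we have found the full field dependence. For arbitrary $p$ we have found the plateau in the window \eqref{window} and the $B^{-1/2}$ tail. At $p\sim1$, the crossover at $z\sim1$ and the fields below that window remain to be calculated.

\begin{thebibliography}{99}
\bibitem{ring} The branches meet a common antidot again only with probability of order $\beta_0$, up to a logarithm. We therefore take $\beta_0\to0$ at fixed $z$, and small $z$ always means $\beta_0\ll z\ll1$. The fields $z\lesssim\beta_0$, where retracing through several antidots matters \cite{cdk}, are not considered.
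\bibitem{calc} For a disk, $\theta=\pi-2\arcsin(b/a)$. Put $s_1=(b+y)/a$ and $s_2=b/a$. Then
\[
Q=4a\!\int\! ds_1\Big[s_1\sqrt{1-s_1^2}\,(1-s_2^2)-(1\leftrightarrow2)\Big].
\]
The two terms contribute equally, as the change $(s_1,s_2)\to(-s_2,-s_1)$ shows. Hence
\[
k=4\int_{2u-1}^1s\sqrt{1-s^2}\,[1-(s-2u)^2]\,ds .
\]
Integration by parts and $s=2\xi-1$ give Eq.~\eqref{k}. Integrating first over $u$ in Eq.~\eqref{g0} gives, with $\zeta=\xi+2$,
\[
g(0)=\frac{512}9\!\int_0^1\![\xi(1-\xi)]^{\frac32}\Big(\frac98-\frac\zeta4-\frac1\zeta-\frac1{2\zeta^2}\Big)d\xi .
\]
The first two terms of the integral give $3\pi/256$. The last two give $-\pi(18\sqrt6-44)/8$, as follows from
\[
\int_0^1\frac{[\xi(1-\xi)]^{\frac32}}{\xi+x}\,d\xi=\pi\Big[(x^2+x)^{\frac32}-\tilde x^3+\frac{3\tilde x}8\Big],
\]
where $\tilde x=x+1/2$, and from its derivative at $x=2$. In the same way, with ${\rm B}$ the beta function,
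\[
\int_0^1\frac{k\,du}{\sqrt u}=\frac{128}3\Big[2{\rm B}(3,\tfrac52)-\frac83{\rm B}(4,\tfrac52)\Big]=\frac{4096}{3465}.
\]
\end{thebibliography}

\end{document}
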